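\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Discretely observed diffusions in rough media]{A resolution barrier and minimax rates for discretely observed diffusions in rough media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a uniformly elliptic, possibly discontinuous diffusion tensor of Besov smoothness $s$ from $N$ observations at spacing $D=N^{-a}$ of one reflected diffusion in dimension $d\ge3$. For $s<d/2$ and ellipticity bounds beyond an explicit threshold, we determine the minimax exponent at every sampling frequency $a\in[0,1)$: up to a factor $N^{o(1)}$, the $L^2$-rate is
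$$D^{s/2}+N^{-s/(2s+d)}+(ND)^{-s/(d-2)}.$$
For $a>0$ it is attained by a posterior distribution that does not use $s$. The first term is a resolution barrier at the diffusion length $\sqrt D$. In particular, for fixed $D$ no polynomial rate is possible when $s<d/2$, whereas we show that polynomial rates hold for every $s>d/2$. The barrier comes from a construction of smooth media of bounded contrast that hide an inclusion from the heat kernel to any polynomial order.

\medskip
\noindent\textit{MSC2020 subject classifications}: 62G20, 62F15, 60J60, 35R30.

\noindent\textit{Keywords}: multidimensional diffusions, minimax rates, low-frequency data, rough coefficients, Bayesian nonparametrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Fick's law, the density $u$ of a substance diffusing in an insulated region $\O\subset\R^d$ satisfies
$$\partial_tu=\nabla\cdot(A\nabla u),$$
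with no flux through $\partial\O$. In layered or fibrous materials the diffusivity $A(x)$ is a symmetric matrix, and it may jump across interfaces. When $A$ is smooth, a single particle follows the reflected diffusion
$$dX_t=(\nabla\cdot A)(X_t)\,dt+\sqrt{2A(X_t)}\,dB_t+d\ell_t,$$
where $\ell$ is the reflection term. For measurable $A$ the process is defined by its Dirichlet form. We wish to recover $A$ from the positions
$$X^N=(X_0,X_D,\dots,X_{ND}).$$
The invariant measure is uniform whatever $A$ is, so only the transitions are informative.

Between two observations the particle moves a distance of order $\sqrt D$. A basic question is whether the medium can be resolved far below this length. For smooth isotropic media $A=fI$ it can. Nickl \cite{N24} proved consistency for fixed $D$, with a logarithmic rate in general, and Alberti, Barnes, Jambhale and Nickl \cite{ABJN} obtained a polynomial rate for $f\in H^s$ with $s>\max(2+d/2,2d-1)$. At high frequency, $D=N^{-a}$ with $1/2<a<1$, Hoffmann and Ray \cite{HR} showed that Gaussian process posteriors attain the minimax rate $N^{-s/(2s+d)}$. They require H\"older smoothness $s$ larger than both $4+d/2$ and $d(1+a)/(2-2a)$. These results do not cover discontinuous media, and they do not say how much regularity a fast rate needs.

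We answer these questions for diffusion tensors in dimension $d\ge3$. Suppose that $A$ has $s<d/2$ derivatives in $L^2$, and that its eigenvalues may range over a neighbourhood of $[1,d+2]$. For $D=N^{-a}$, the minimax $L^2$-rate is then as follows, up to a factor $N^{o(1)}$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
Sampling exponent & Rate & Limited by\\ \hline
$0\le a\le \frac{2}{2s+d}$ & $D^{s/2}$ & the diffusion length\\
$\frac{2}{2s+d}\le a\le\frac{2s+2}{2s+d}$ & $N^{-s/(2s+d)}$ & the sample size\\
$\frac{2s+2}{2s+d}\le a<1$ & $(ND)^{-s/(d-2)}$ & regions missed by the path
\end{tabular}
\end{center}
The last two rows hold for all $s>0$, without the condition on the eigenvalues, and also for isotropic media. They identify the full range of sampling exponents for which the rate of \cite{HR} is not lost through too short a time horizon. The first row is our main finding. It says that in rough media a polynomial increase of the sample size at given $D$ yields no polynomial gain in accuracy. For fixed $D$ we show that the threshold $d/2$ is sharp: polynomial rates exist above it and not below it.

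The barrier rests on a \emph{shield}: a uniformly elliptic medium inside which all solutions of low energy are radial, up to an arbitrarily high power of the distance to the centre. Its tangential diffusivity near the centre is therefore almost invisible. To build it, we transfer a solution from spherical harmonics of degree $k$ to those of degree $k+1$ through an eigenvalue crossing on the sphere. We then show that steering one solution at a time is enough to attenuate all of them.

The upper bound is Bayesian. Its main ingredient is a bound on the Kullback--Leibler divergence between transition densities by the squared $L^2$-distance of the tensors. The bound is uniform in small time, and the true tensor need only be measurable.

Among related works, the one-dimensional theory is developed in \cite{H99,GHR04} and, for Bayesian methods, in \cite{NS17,A19}. Ribordy \cite{R26} treats $C^2$ diffusion matrices observed along independent paths. That paper obtains minimax rates in a window of time steps, and shows for $d\ge3$ that the number of paths alone limits the accuracy, an effect analogous to our third regime.

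Transferring a single solution between modes goes back to Pli\'s \cite{P63} and Miller \cite{M74}; see \cite{KLP} for a recent development. Related constructions of harmonic functions with unusual growth on manifolds appear in \cite{OAIh,PG26}. We also borrow two ideas from other fields: moving along a path of equilibria by local controllability \cite{CT04}, and lowering a Lyapunov exponent by exchanging directions \cite{BV05}. Our shield differs from the cloaks of \cite{GLU03} in having bounded contrast. Nonuniqueness in Calder\'on's problem for bounded measurable conductivities was recently obtained in \cite{OAIc}. That result concerns static boundary data. Here the heat kernel is observed everywhere, including inside the shield, and it does determine $A$; what fails is stability.

\section{Main results}

\subsection{Preliminary setup for a reflected diffusion with measurable coefficients}

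Throughout, $d\ge3$, $0<D\le1$, and $\O$ is a bounded convex open set with smooth boundary and unit volume. Fix a compact set $\K\subset\O$ with nonempty interior, and an open set $\O_0\supset\K$ with $\overline{\O_0}\subset\O$.

A \emph{tensor} is a measurable field of symmetric matrices with eigenvalues bounded away from $0$ and $\infty$. The form $\int_\O A\nabla u\cdot\nabla v$ on $H^1(\O)$ defines a generator $\Lg_A$, a semigroup $P_{A,t}$ and a reflected diffusion \cite{FOT}. We write $\PP_A$ for its law when $X_0$ is uniform.

The intersections of $\O$ with balls satisfy volume doubling and the Poincar\'e inequality. Hence \cite{S96,GSC11} there is a continuous symmetric transition density $p_{A,t}$ such that, for $0<t\le2$ and $|x-x'|\le\sqrt t$,
\begin{gather}
ct^{-d/2}e^{-C|x-y|^2/t}\le p_{A,t}(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\label{eq:gauss}\\
|p_{A,t}(x,y)-p_{A,t}(x',y)|\le C\big(|x-x'|/\sqrt t\big)^{\alpha_0}t^{-d/2}e^{-c|x-y|^2/t}.\label{eq:nash}
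\end{gather}
The positive constants $c,C,\alpha_0$ depend only on $\O$ and the ellipticity bounds.

Write $|\cdot|$ for the Euclidean or Frobenius norm and $\Ball(x,r)$ for a ball. For $s>0$, fix an integer $k_0>\max(s,d/2)$ and let
$$\|W\|_{B^s}=\|W\|_2+\sup_{v\ne0}|v|^{-s}\|\Delta_v^{k_0}W\|_2$$
be the norm of $B^s_{2,\infty}(\R^d)$, where $\Delta_v W=W(\cdot+v)-W$. For $0<f_{\min}<1<f_{\max}$ and $M>0$, the parameter space is
$$\F_0=\big\{A:\ f_{\min}I\le A\le f_{\max}I,\ \ A=I\text{ outside }\K,\ \ \|\log A\|_{B^s}\le M\big\}.$$
The minimax risk is
$$\mathcal R_N=\inf_{\widehat A}\sup_{A\in\F_0}\big(\E_A\|\widehat A-A\|_2^2\big)^{1/2},$$
where the infimum runs over all estimators based on $X^N$. Constants, including those implicit in $\lesssim$ and $\simeq$, never depend on $N$ or on $A\in\F_0$. They depend on $D$ only when $D$ is said to be fixed.

\subsection{Spline priors}\label{sec:prior}

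Let $\phi$ be the tensor product cardinal B-spline of order $m\ge4$, and put $\phi_{jk}=\phi(2^j\cdot-k)$. Let $V_j$ be the set of sums $\sum_kc_k\phi_{jk}$ over those $k\in\mathbb Z^d$ for which the support of $\phi_{jk}$ meets $\K$, where the $c_k$ are symmetric matrices with entries in $[-R,R]$. It has $n_j\simeq2^{jd}$ real parameters. Choose $J_0$ so that these supports lie in $\O_0$ for $j\ge J_0$.

We take $R$ large enough in terms of $d,m,f_{\min},f_{\max}$. Local quasi-interpolation \cite{DP88} then gives, for $s<m$, $A\in\F_0$ and $j\ge J_0$, an element $W\in V_j$ with $\|\log A-W\|_2\lesssim2^{-js}$. The matrix exponential is bi-Lipschitz on bounded sets of symmetric matrices, so
\begin{equation}\label{eq:approx}
\|A-e^{W}\|_2\lesssim2^{-js}.
\end{equation}

Choose $J_N$ such that
$$h_N:=2^{-J_N}\simeq(\log N)^2\max\big(\sqrt D,\,(ND)^{-1/(d-2)}\big).$$
The prior $\Pi$ is a random series prior of the type studied in \cite{SG15}. Draw $j\in\{J_0,\dots,J_N\}$ with probability proportional to $N^{-2n_j}$. Draw the $n_j$ parameters of $W\in V_j$ independently from a fixed density on $[-R,R]$ that is bounded away from zero, such as a truncated Gaussian. Set $A=e^W$. The posterior $\Pi(\cdot\mid X^N)$ is formed with the exact likelihood $\prod_{i=1}^Np_{A,D}(X_{(i-1)D},X_{iD})$.

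\begin{thm}[Posterior contraction]\label{thm:post}
Let $D=N^{-a}$ with $0<a<1$. For every $0<s<m$ and $M>0$,
$$\sup_{A_0\in\F_0}\E_{A_0}\int\|A-A_0\|_2^2\,\Pi(dA\mid X^N)\lesssim\eps_N^2,$$
where
$$\eps_N=\Big(\frac{\log N}{N}\Big)^{s/(2s+d)}+(\log N)^{2s}\big(D^{s/2}+(ND)^{-s/(d-2)}\big).$$
In particular, the posterior contracts at rate $\eps_N$ and the posterior mean has squared risk $O(\eps_N^2)$.
\end{thm}

\subsection{Minimax rates}

The term $D^{s/2}$ resembles a discretisation bias that a better method might remove. Our main theorem shows that it cannot be removed.

\begin{thm}[Resolution barrier]\label{thm:barrier}
Let $0<s<d/2$, $M>0$ and $f_{\max}>d+2$. For every $\eta>0$, all sufficiently large $N$ and all $D\in[N^{-1},1]$, there are smooth tensors $A_0,A_1\in\F_0$ with
$$\|A_0-A_1\|_2\ge4N^{-\eta}D^{s/2},\qquad\|p_{A_0,D}-p_{A_1,D}\|_{L^2(\O\times\O)}\le N^{-2}.$$
Consequently $\mathcal R_N\ge N^{-\eta}D^{s/2}$.
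\end{thm}

The other two terms are also necessary.

\begin{thm}[Lower bound at high frequency]\label{thm:lower}
Let $s>0$ and $D=N^{-a}$ with $2/(2s+d)\le a<1$. Then
$$\mathcal R_N\gtrsim N^{-s/(2s+d)}+(ND)^{-s/(d-2)}.$$
This remains true if $\F_0$ is restricted to isotropic tensors.
\end{thm}

\begin{cor}[Minimax exponent]\label{cor:main}
Let $D=N^{-a}$ with $0\le a<1$, and suppose $0<s<d/2$ and $f_{\max}>d+2$. Then
$$\lim_{N\to\infty}\frac{\log(1/\mathcal R_N)}{\log N}=s\,\min\Big\{\frac a2,\ \frac1{2s+d},\ \frac{1-a}{d-2}\Big\}.$$
For $a\ge2/(2s+d)$, the formula holds for all $s>0$ and $f_{\max}>1$.
\end{cor}

\begin{proof}
The upper bound on $\mathcal R_N$ is Theorem \ref{thm:post} if $a>0$, and is trivial if $a=0$. If $a<2/(2s+d)$, the minimum equals $a/2$ and Theorem \ref{thm:barrier} applies. Otherwise it equals one of the last two entries and Theorem \ref{thm:lower} applies.
\end{proof}

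For a fixed sampling interval we obtain a dichotomy.

\begin{thm}[Threshold at low frequency]\label{thm:low}
Let $D$ be fixed.
\begin{itemize}
\item[(i)] For every $s>0$, $\mathcal R_N\lesssim(\log\log N/\log N)^{s/2}$.
\item[(ii)] If $s>d/2$, then $\mathcal R_N\lesssim N^{-\theta}$ for some $\theta>0$.
\item[(iii)] If $s<d/2$ and $f_{\max}>d+2$, then $N^\theta\mathcal R_N\to\infty$ for every $\theta>0$.
\end{itemize}
\end{thm}

Part (iii) follows from Theorem \ref{thm:barrier}. Parts (i) and (ii), and Theorem \ref{thm:lower}, are proved in the Appendix.

\section{A general contraction theorem}

Theorem \ref{thm:post} is obtained by first proving contraction in an empirical Hellinger distance. Write
$$K_t(x;A,B)=\int p_{A,t}(x,y)\log\frac{p_{A,t}(x,y)}{p_{B,t}(x,y)}\,dy,\qquad H_t^2(x;A,B)=\int\Big(\sqrt{p_{A,t}(x,y)}-\sqrt{p_{B,t}(x,y)}\Big)^2dy,$$
so that $H_t^2\le K_t$. Let $\mu_N$ be the empirical measure of $X_0,\dots,X_{(N-1)D}$, and set
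$$d_N^2(A,B)=\int H_D^2(x;A,B)\,\mu_N(dx).$$
The next result is a Markov chain version of the arguments of \cite{W04,Z06}. It requires neither tests nor a bound on the variance of the log-likelihood.

\begin{thm}[General contraction theorem]\label{thm:general}
Let $A_0$ be a tensor and $\Pi$ a prior on tensors with common ellipticity bounds. Suppose that its support has a finite measurable partition $(\F_k)$ such that, for some $\eps>0$,
\begin{itemize}
\item[(i)] $\sup_xH_D(x;A,B)\le\eps$ whenever $A,B$ belong to the same $\F_k$;
\item[(ii)] $\sum_k\Pi(\F_k)^{1/2}\le e^{N\eps^2}$;
\item[(iii)] $\Pi\big(A:\int K_D(x;A_0,A)\,dx\le\eps^2\big)\ge e^{-N\eps^2}$.
\end{itemize}
Then $\E_{A_0}\int d_N^2(A_0,A)\,\Pi(dA\mid X^N)\le10\eps^2$.
\end{thm}

For $0<h\le1$, call a tensor $B$ \emph{$h$-regular} if it is $C^2$, equals $I$ outside $\O_0$, and satisfies $h\|\nabla B\|_\infty+h^2\|\nabla^2B\|_\infty\le C_0$ for a fixed constant $C_0$. If $W\in V_j$ and $2^{-j}\ge h$, then $e^W$ is $h$-regular. Conditions (i) and (iii) will follow from the next estimate.

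\begin{prop}[Entropy bound]\label{prop:KL}
Let $A$ be any tensor, let $B$ be $h$-regular and let $t\le h^2$. There are $c,\gamma>0$ such that, with $\Theta_u(z)=u^{-d/2}e^{-c|z|^2/u}$,
$$K_t(x;A,B)\lesssim\int_0^t\Big(\frac ut\Big)^\gamma\int_\O\Theta_u(x-y)\,|A(y)-B(y)|^2\,dy\,\frac{du}u.$$
All constants depend only on $\O$, $C_0$ and the ellipticity bounds. In particular,
$$\int K_t(x;A,B)\,dx\lesssim\|A-B\|_2^2,\qquad\sup_xK_t(x;A,B)\lesssim\|A-B\|_\infty^2.$$
\end{prop}

The converse inequality holds on the support of the prior.

\begin{prop}[Stability above the diffusion length]\label{prop:stab}
There is a dyadic number $\kappa=\kappa(d,m)\le1$ with the following property. Let $h$ be dyadic, and let $\mu$ be a measure on $\O$ with $\mu(Q)\simeq|Q|$ for all dyadic cubes $Q$ of side $\kappa h$ that meet $\O_0$. Let $B=e^W$ and $B'=e^{W'}$, where $W,W'\in\bigcup_{j\ge J_0,\,2^{-j}\ge h}V_j$. If $t\le c_1h^2$ for a small enough constant $c_1>0$, then
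$$\|B-B'\|_2^2\lesssim\int H_t^2(x;B,B')\,\mu(dx).$$
\end{prop}

\section{Discussion and generalizations}

\subsection{The parameter space $\F_0$}

Smooth functions vanishing at zero act boundedly on $B^s_{2,\infty}\cap L^\infty$ \cite{RS96}. Measuring $A-I$ in place of $\log A$ therefore only changes the radius $M$. For $s=1/2$, the classes $\F_0$ cover tensors of bounded variation, and hence media with interfaces.

The loss of polynomial rates does not need discontinuities or many inclusions. Fix $D$ and $1\le p<d$, and run the proof of Theorem \ref{thm:barrier} with one shield in place of many. By Proposition \ref{prop:shield}(i), the two tensors then converge to $I$ in $W^{1,p}$, while their $L^2$-distance remains of order $N^{-d\eta}$. Thus neither a polynomial rate nor a H\"older stability estimate holds on any $W^{1,p}$-neighbourhood of the identity within the given ellipticity bounds.

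\subsection{Scope of the results}

The shield is obtained by a compactness argument, so the factor $N^{-\eta}$ in Theorem \ref{thm:barrier} is not quantified further. We do not know whether the logarithmic rate in Theorem \ref{thm:low}(i) is sharp. The barrier uses anisotropy and the condition $f_{\max}>d+2$. For $a<2/(2s+d)$ we make no claim of optimality for isotropic media, for smaller contrast or for $s\ge d/2$. Finally, Theorem \ref{thm:post} concerns bounded spline priors and has logarithmic factors. It does not cover the Gaussian process priors of \cite{HR}.

\section{Proof of Theorem \ref{thm:barrier}: the resolution barrier}

In this section $f_{\min}<1$ and $f_{\max}>d+2$. We first state the construction and deduce the theorem from it.

\begin{prop}[Shield]\label{prop:shield}
For every $q\ge1$ there are $L,\bar\lambda>0$ with the following property. For every integer $J\ge1$ and $\rho=e^{-JL}$, there are smooth tensors $G_0,G_1$ on $\R^d$, with eigenvalues in $[f_{\min},f_{\max}]$ and equal to $I$ outside $\Ball(0,1)$, such that for $i=0,1$:
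\begin{itemize}
\item[(i)] $|\partial^\alpha\log G_i(x)|\le C_\alpha|x|^{-|\alpha|}$ for every multi-index $\alpha$;
\item[(ii)] $\|G_1-G_0\|_2^2\simeq\rho^d$;
\item[(iii)] if $0\le\lambda\le\bar\lambda$ and $u\in H^1(\Ball(0,21))$ solves $-\nabla\cdot(G_i\nabla u)=\lambda u$, then
$$\|(G_1-G_0)\nabla u\|_2\lesssim\rho^q\|\nabla u\|_{L^2(\Ball(0,21))}.$$
\end{itemize}
The constants may depend on $q$, but not on $J$.
\end{prop}

\subsection{From shields to indistinguishable media}

It suffices to prove the theorem with $\eta$ replaced by a fixed multiple of $\eta$, for $0<\eta<1$. Take $q=(d+6)/\eta$ and $r=N^{-\eta}\sqrt D$, and choose $J$ such that $\rho\simeq N^{-\eta}$.

\medskip\noindent\textit{Step 1: The two tensors.} Let $n=\lfloor\epsilon r^{2s-d}\rfloor$, where $\epsilon>0$ is a small constant. Since $0<s<d/2$, we have $n\to\infty$ and $nr^d\to0$. For large $N$ there are therefore $n$ disjoint balls $\Ball(x_k,21r)$ in $\K$. Set $A_i(x)=G_i((x-x_k)/r)$ in these balls and $A_i=I$ elsewhere.

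We have $\|\Delta_v^{k_0}\log G_i\|_2^2\lesssim\min(|v|,1)^d$. Indeed, the region $|x|\le2k_0|v|$ contributes $O(|v|^d)$. Outside it, (i) bounds the integrand by $C(|v|/|x|)^{2k_0}$, and $2k_0>d$. At a given point, at most $k_0+1$ of the balls contribute to $\Delta_v^{k_0}\log A_i$. Hence
$$\|\Delta_v^{k_0}\log A_i\|_2^2\lesssim nr^d\min(|v|/r,1)^d\le\epsilon|v|^{2s}.$$
Also $\|\log A_i\|_2\to0$, so $A_0,A_1\in\F_0$ for small $\epsilon$. By (ii),
$$\|A_0-A_1\|_2^2\gtrsim nr^d\rho^d\gtrsim D^sN^{-(2s+d)\eta}.$$

\noindent\textit{Step 2: The transition densities.} Let $(\lambda_j,e_j)$ and $(\lambda_k',e_k')$ be orthonormal eigenpairs of $-\Lg_{A_0}$ and $-\Lg_{A_1}$, with index $0$ for the constant function. Then
\begin{equation}\label{eq:HS}
\|p_{A_0,D}-p_{A_1,D}\|_2^2=\sum_{j,k\ge1}\big(e^{-D\lambda_j}-e^{-D\lambda_k'}\big)^2\langle e_j,e_k'\rangle^2.
\end{equation}
Put $\lambda_*=N^\eta/D\le N^2$. Since $\lambda_*r^2\to0$, we may apply (iii) after rescaling in each ball. This gives
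$$\|(A_0-A_1)\nabla e_j\|_2^2\lesssim\rho^{2q}\lambda_j\qquad\text{for }\lambda_j\le\lambda_*.$$
Now $(\lambda_j-\lambda_k')\langle e_j,e_k'\rangle=\int(A_0-A_1)\nabla e_j\cdot\nabla e_k'$. The fields $\nabla e_k'/\sqrt{\lambda_k'}$ are orthonormal for the inner product weighted by $A_1$, so Bessel's inequality yields
$$\sum_{k\ge1}\frac{(\lambda_j-\lambda_k')^2}{\lambda_k'}\langle e_j,e_k'\rangle^2\lesssim\rho^{2q}\lambda_j.$$
For $\lambda,\mu>0$,
$$|e^{-D\lambda}-e^{-D\mu}|\le|\lambda-\mu|\,D\int_0^1e^{-Dt\mu}dt\le|\lambda-\mu|\min(D,1/\mu)\le|\lambda-\mu|\sqrt{D/\mu}.$$
Each $j$ with $\lambda_j\le\lambda_*$ thus contributes $O(N^\eta\rho^{2q})$ to \eqref{eq:HS}. By \eqref{eq:gauss}, $\sum_je^{-t\lambda_j}\lesssim t^{-d/2}$ for $t\le1$, so there are $O(\lambda_*^{d/2})=O(N^d)$ such indices. The same argument applies to the indices $k$ with $\lambda_k'\le\lambda_*$. The remaining terms sum to at most
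$$\sum_{\lambda_j>\lambda_*}e^{-2D\lambda_j}+\sum_{\lambda_k'>\lambda_*}e^{-2D\lambda_k'}\lesssim N^{d/2}e^{-N^\eta}.$$
Altogether \eqref{eq:HS} is $O(N^{d+1-2\eta q})$, which is at most $N^{-4}$ for large $N$.

\medskip\noindent\textit{Step 3: Conclusion.} Both kernels are doubly stochastic and $X_0$ is uniform. Replacing one factor of the likelihood at a time shows that the two densities of $X^N$ are at $L^1$-distance at most $N\|p_{A_0,D}-p_{A_1,D}\|_1\le1/N$. Le Cam's two-point bound \cite{T09} gives $\mathcal R_N\ge\|A_0-A_1\|_2/4$. \qed

\subsection{An equation on the cylinder}

We construct the shield in logarithmic polar coordinates $(\tau,\theta)\in\R\times\Sp$, where $\Sp$ is the unit sphere of $\R^d$. Let $\sigma=(d-2)/2$, and let $\mathcal H$ be the space of $w\in H^1(\R\times\Sp)$ with $\int_\Sp w(\tau,\cdot)=0$ for almost every $\tau$.

A \emph{medium} is a measurable field $g(\tau,\theta)$ of symmetric endomorphisms of the tangent spaces of $\Sp$, with eigenvalues in a compact subset of $(f_{\min},f_{\max})$. Put
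$$\En_g(w,v)=\int_{\R\times\Sp}\big(\partial_\tau w\,\partial_\tau v+\sigma^2wv+g\nabla_\Sp w\cdot\nabla_\Sp v\big).$$
For a source $F\in\mathcal H'$, let $w[g,F]\in\mathcal H$ be the solution of $\En_g(w,\cdot)=F$. Since $\En_g(w,v)=0$ when $w\in\mathcal H$ and $v$ depends only on $\tau$, this is a weak solution in the usual sense on every slab where $F$ vanishes. Coercivity gives $\|w[g,F]\|_{\mathcal H}\le C\|F\|$ and
\begin{equation}\label{eq:pert}
\|w[g',F']-w[g,F]\|_{\mathcal H}\le C\|F'-F\|+C\big\|(g'-g)\nabla_\Sp w[g,F]\big\|_2,
\end{equation}
with $C$ independent of the media. In particular, $w[g_n,F_n]\to w[g,F]$ if $g_n\to g$ almost everywhere and $F_n\to F$.

Fix a smooth function $\chi(\tau)$ equal to $0$ for $\tau\le-1$ and to $1$ for $\tau\ge0$. Define
$$F_w(v)=\En_g(\chi w,v)-\En_g(w,\chi v)=\int\chi'\,(w\,\partial_\tau v-v\,\partial_\tau w).$$
This source does not depend on $g$. It is supported in $-1\le\tau\le0$, and depends continuously on the restriction of $w$ in $H^1((-1,0)\times\Sp)$. Suppose that $F$ vanishes on $\tau>-2$, that $w=w[g,F]$, and that $g'=g$ on $\tau<0$. Then $\En_{g'}((1-\chi)w,\cdot)=F-F_w$, and hence
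\begin{equation}\label{eq:splice}
w[g',F]=(1-\chi)w+w[g',F_w].
\end{equation}

We use one family of media that do not depend on $\tau$. Let $\Omega=\theta_1\partial_2-\theta_2\partial_1$ be a rotation field on $\Sp$, and set
$$\gamma_b=\Id+b\,\Omega\otimes\Omega,\qquad0\le b\le d+1.$$
The eigenvalues of $\gamma_b$ lie in $[1,d+2]$. On functions of mean zero, define
$$\Lambda_b=(\sigma^2-\Delta_\Sp-b\,\Omega^2)^{1/2}.$$
These operators have a common eigenbasis of spherical harmonics. On the space $\mathcal Y_k$ of harmonics of degree $k\ge1$, the eigenvalues of $\Lambda_b^2$ are
\begin{equation}\label{eq:eig}
(k+\sigma)^2+b\,l^2,\qquad l=0,\dots,k.
\end{equation}
If $g=\gamma_b$ and $F=0$ on $\tau>\ell$, then $w=w[g,F]$ satisfies $w(\tau)=e^{-(\tau-\ell)\Lambda_b}w(\ell)$ there. The component of degree $k$ thus decays at least like $e^{-k\tau}$.

\subsection{Steering one solution}

A \emph{mode} is a pair $(b,\varphi)$, where $\varphi$ has unit norm in $L^2(\Sp)$ and $\Lambda_b\varphi=\nu\varphi$. If modes converge in $\R\times L^2(\Sp)$, so do their eigenvalues. We say that $(g,F)$ \emph{ends in} this mode \emph{after $\ell$} if $g=\gamma_b$ and $F=0$ on $\tau>\ell$, and
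$$e^{\nu\tau}w[g,F](\tau)\to c\varphi\quad\text{as }\tau\to\infty,\text{ for some }c>0.$$
Equivalently, for $\tau\ge\ell$ the projection of $w[g,F](\tau)$ on the eigenspaces of $\Lambda_b$ with eigenvalue at most $\nu$ is a positive multiple of $\varphi$.

A small perturbation will in general destroy this property, by exciting modes that decay more slowly. The next lemma shows that the property can always be restored.

\begin{lem}\label{lem:restore}
Suppose that $(g,F)$ ends in $(b,\varphi)$ after $\ell$. Let $g_n\to g$ almost everywhere, let $F_n\to F$, and let $(b_n,\varphi_n)$ be modes converging to $(b,\varphi)$. Assume that $g_n=\gamma_{b_n}$ and $F_n=0$ on $\tau>\ell$. Then for large $n$, the medium $g_n$ can be modified on $(\ell,\ell+1)\times\Sp$ so that $(g_n,F_n)$ ends in $(b_n,\varphi_n)$ after $\ell+1$.
\end{lem}

\begin{proof}
Fix an integer $p>\nu$ and let $\mathsf P$ be the projection on $\mathcal Y=\mathcal Y_1\oplus\dots\oplus\mathcal Y_p$. Let $w=w[g,F]$. For $\xi\in\mathcal Y$, let $\psi$ be the solution in the medium $g$ with source $v\mapsto\langle v(\ell+2),\xi\rangle$. If $\Gamma$ is a smooth symmetric field supported in $(\ell,\ell+1)\times\Sp$, then
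$$\frac d{dt}\Big|_{t=0}\big\langle w[g+t\Gamma,F](\ell+2),\xi\big\rangle=-\int\Gamma\nabla_\Sp w\cdot\nabla_\Sp\psi.$$

Suppose that this vanishes for every $\Gamma$. The symmetric part of $\nabla_\Sp w\otimes\nabla_\Sp\psi$ is then zero on the slab, so $|\nabla_\Sp w|^2|\nabla_\Sp\psi|^2=0$ there. Both factors are real analytic on the connected set $(\ell,\ell+2)\times\Sp$, where $w$ and $\psi$ solve an elliptic equation with analytic coefficients. The first factor is not identically zero, because $w$ is nonzero there and has zero spherical means. Hence $\nabla_\Sp\psi=0$, and so $\psi=0$, on $(\ell,\ell+2)\times\Sp$. It follows that $\En_g(\psi,\psi)=\langle\psi(\ell+2),\xi\rangle=0$. Thus $\psi=0$ everywhere and $\xi=0$.

We can therefore choose fields $\Gamma_1,\dots,\Gamma_{\dim\mathcal Y}$ such that
$$\Phi(t)=\mathsf P\,w\Big[g+\sum_it_i\Gamma_i,F\Big](\ell+2)$$
is a diffeomorphism near $t=0$. Define $\Phi_n$ in the same way from $(g_n,F_n)$. On a small closed ball of parameters $t$, all the perturbed fields are media, since $[1,d+2]\subset(f_{\min},f_{\max})$. On this ball $\Phi_n\to\Phi$ uniformly, by \eqref{eq:pert} and compactness of the family of limiting solutions. By Brouwer's degree, for any sequence $y_n\to\Phi(0)$ in $\mathcal Y$ the equation $\Phi_n(t)=y_n$ has a solution in the ball for large $n$.

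Write $\Phi(0)=c\varphi+z$, where $c>0$ and $z$ involves only eigenvalues of $\Lambda_b$ larger than $\nu$. By \eqref{eq:eig}, for large $n$ the vector $z$ involves only eigenvalues of $\Lambda_{b_n}$ larger than the eigenvalue $\nu_n$ of $\varphi_n$. The same holds for all harmonics of degree above $p$. The choice $y_n=c\varphi_n+z$ proves the lemma.
\end{proof}

A \emph{wave} is a pair $(b,\omega)$ with $\omega(\tau)=e^{-\tau\Lambda_b}v$, where $v\ne0$ is a finite sum of spherical harmonics of positive degree. It satisfies $w[\gamma_b,F_\omega]=\chi\omega$. We identify a mode with the wave $e^{-\nu\tau}\varphi$. A wave \emph{leads to} a mode if there is a medium $g$, equal to $\gamma_b$ on $\tau<0$, such that $(g,F_\omega)$ ends in that mode.

\begin{lem}\label{lem:glue}
Suppose that $(b,\omega)$ leads to a mode. Then there is $\ell>0$ with the following property. Let $g_n=\gamma_b$ and $F_n=0$ on $\tau>-T_n$, where $T_n\to\infty$. Assume that $w_n=w[g_n,F_n]$ converges to $\omega$ in $H^1((-1,0)\times\Sp)$. Then for large $n$, the medium $g_n$ can be modified on $\tau>0$ so that $(g_n,F_n)$ ends in the given mode after $\ell$.
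\end{lem}

\begin{proof}
Let $g$ be a medium through which $\omega$ leads to the mode. Let $\widehat g_n$ equal $g_n$ on $\tau<0$ and $g$ on $\tau>0$. Then $\widehat g_n\to g$ almost everywhere and $F_{w_n}\to F_\omega$. By Lemma \ref{lem:restore}, a modification of $\widehat g_n$ on a fixed slab in $\tau>0$ makes $(\widehat g_n,F_{w_n})$ end in the mode. By \eqref{eq:splice}, the sources $F_n$ and $F_{w_n}$ give the same solution on $\tau>0$ in the modified medium.
\end{proof}

\begin{lem}\label{lem:steer}
Every wave $(0,\omega)$ leads to $(0,\varphi)$, for every $k\ge1$ and every $\varphi\in\mathcal Y_k$ of unit norm.
\end{lem}

\begin{proof}
\textit{Step 1: Transitivity.} Suppose that $(g,F_\omega)$ ends in a mode, with eigenvalue $\nu$ and constant $c$, and that this mode leads to a second one. Translate $(g,F_\omega)$ a distance $n$ to the left and multiply the source by $e^{\nu n}/c$. The resulting solutions converge in $H^1((-1,0)\times\Sp)$ to the wave of the first mode. Apply Lemma \ref{lem:glue} and translate back. This shows that $\omega$ leads to the second mode.

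\medskip\noindent\textit{Step 2: Paths of modes.} Let $(b_n,\varphi_n)$ and $(b_n',\varphi_n')$ be modes with a common limit $(b,\varphi)$. Take $g_n=\gamma_{b_n}$ on $\tau<0$ and $g_n=\gamma_{b_n'}$ on $\tau>0$, and let $F_n$ be the source of the wave of $(b_n,\varphi_n)$. Lemma \ref{lem:restore}, with $g=\gamma_b$ and $\ell=0$, shows that $(b_n,\varphi_n)$ leads to $(b_n',\varphi_n')$ for large $n$. By compactness, any two sufficiently close points of a continuous path of modes therefore lead to each other. By Step 1, the initial point of the path leads to its endpoint.

\medskip\noindent\textit{Step 3: Raising the degree.} Let $Y\in\mathcal Y_k$ be the normalized multiple of $\operatorname{Re}(\theta_1+i\theta_2)^k$. Let $Y'\in\mathcal Y_{k+1}$ be a normalized harmonic depending only on $\theta_d$. Then $\Omega^2Y=-k^2Y$, and $\Omega Y'=0$ because $d\ge3$. By \eqref{eq:eig}, their eigenvalues coincide at
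$$b_k=\frac{2k+d-1}{k^2}\le d+1.$$
We obtain a path of modes from $(0,Y)$ to $(0,Y')$ by increasing $b$ to $b_k$, following $Y\cos t+Y'\sin t$ for $0\le t\le\pi/2$, and decreasing $b$ to $0$. The unit sphere of each $\mathcal Y_k$ is connected, so any two modes with $b=0$ are joined by a path.

Finally, in the medium $\Id$ the wave $\omega$ leads to its normalized component of lowest degree. Steps 1 and 2 complete the proof.
\end{proof}

\subsection{Attenuating all solutions}

A homogeneous stretch of the cylinder damps all but finitely many harmonics. We treat the remaining ones in turn. Each is sent to so high a degree that its decay compensates for the length spent on the others.

\begin{lem}\label{lem:all}
For every $q\ge1$ there are arbitrarily large $L$ and smooth media $g$, equal to $\Id$ outside a compact subset of $(0,L-3)\times\Sp$, such that
$$\|w[g,F]\|_{H^1(\tau>L-3)}\le e^{-qL}\|F\|$$
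for every source $F$ vanishing on $\tau>-2$.
\end{lem}

\begin{proof}
Fix an integer $p\ge8q$. Let $\omega_1,\dots,\omega_n$ be the waves with $b=0$ given by an orthonormal basis of harmonics of $\mathcal Y_1\oplus\dots\oplus\mathcal Y_p$. Put $F_j=F_{\omega_j}$ and $k=pn$. For a large parameter $T$, set $\tau_j=(n+j)T$. Constants in this proof do not depend on $T$.

\medskip\noindent\textit{Step 1: Low degrees.} Along a sequence $T\to\infty$ we construct media $g_0=\Id,g_1,\dots,g_n$ such that $g_j=g_{j-1}$ on $\tau<\tau_j$, $g_j=\Id$ on $\tau>\tau_j+\ell_j$, and
\begin{equation}\label{eq:kill}
\|w[g_j,F_j]\|_{H^1(\tau>\tau_{j+1})}\lesssim e^{-kT}.
\end{equation}
Here $\ell_0=0$ and the $\ell_j$ do not depend on $T$.

Given $g_{j-1}$, let $w_T=w[g_{j-1},F_j](\cdot+\tau_j)$ and $a_T=\|w_T(0)\|_{L^2(\Sp)}$. The function $w_T$ is bounded in $\mathcal H$, and it solves the homogeneous equation in the medium $\Id$ on $\tau>-T+\ell_{j-1}$. If $a_T\le e^{-kT}$ along a subsequence, pass to it and take $g_j=g_{j-1}$.

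Otherwise $a_T>e^{-kT}$ eventually. The components of $w_T$ of degree above $k$ have total norm $O(e^{-(k+1)T})=o(a_T)$ in $H^1(\tau>-1)$. The other components lie in a fixed finite-dimensional space. Along a subsequence, $w_T/a_T$ therefore converges in $H^1((-1,0)\times\Sp)$ to a wave. By Lemma \ref{lem:steer}, this wave leads to a harmonic of degree $k$. Apply Lemma \ref{lem:glue} to the translate of $(g_{j-1},F_j/a_T)$. It gives a medium $g_j$ such that $(g_j,F_j)$ ends in that harmonic after $\tau_j+\ell_j$. Beyond this point the solution has no component of degree below $k$. Its norm in $\mathcal H$ is bounded, so \eqref{eq:kill} follows.

Let $g=g_n$. It agrees with $g_j$ on $\tau<\tau_{j+1}$, so \eqref{eq:pert} and \eqref{eq:kill} give
\begin{equation}\label{eq:lowdeg}
\|w[g,F_j]\|_{H^1(\tau>\tau_{n+1})}\lesssim e^{-pnT},\qquad j=1,\dots,n.
\end{equation}
For fixed large $T$, approximate $g$ almost everywhere by smooth media that equal $\Id$ outside a compact subset of $(\tau_0,\tau_{n+1})\times\Sp$. Convolution in local orthonormal frames and a partition of unity do this without enlarging the range of eigenvalues. By \eqref{eq:pert}, we may replace $g$ by such a medium and retain the finitely many bounds \eqref{eq:lowdeg}.

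\medskip\noindent\textit{Step 2: General sources.} On $\tau>-2$, write $w[\Id,F]=\sum_jc_j\omega_j+w^\sharp$, where $|c_j|\lesssim\|F\|$ and $w^\sharp$ contains only degrees above $p$. By \eqref{eq:splice},
$$w[g,F]=\sum_jc_j\,w[g,F_j]+w[g,F_{w^\sharp}]\qquad\text{on }\tau>0.$$
We have $w[\Id,F_{w^\sharp}]=\chi w^\sharp$ and $\|w^\sharp\|_{H^1(\tau>\tau_0)}\lesssim e^{-pnT}\|F\|$. Since $g=\Id$ on $\tau<\tau_0$, \eqref{eq:pert} gives the same bound for $w[g,F_{w^\sharp}]$ on $\tau>\tau_0$. Together with \eqref{eq:lowdeg}, this yields
$$\|w[g,F]\|_{H^1(\tau>\tau_{n+1})}\le Ce^{-pnT}\|F\|.$$
Take $L=\tau_{n+1}+3$. For large $T$ we have $L\le4nT$, and $Ce^{-pnT}\le Ce^{-2qL}\le e^{-qL}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shield}}

Take $g$ and $L$ from Lemma \ref{lem:all}, with $q+1$ in place of $q$. Fix a nonzero $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$. For $i=0,1$, define a medium $g^i$ as follows. It equals $\Id$ for $\tau<0$, the $L$-periodic extension of $g|_{[0,L]}$ for $0\le\tau\le JL$, and $(1+i\beta(\tau-JL))\Id$ for $\tau>JL$. At $x=e^{-\tau}\theta$, let $G_i(x)$ act as the identity on $\theta$ and as $g^i(\tau,\theta)$ on $\theta^\perp$.

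These tensors equal $I$ near the origin and are smooth. Property (i) follows from periodicity, and (ii) from scaling.

Let $u$ be as in (iii), and let $\bar u$ be its mean over spheres centred at the origin. Since $e^3<21$, we may define $w=e^{-\sigma\tau}(u-\bar u)$ on $\tau>-3$. Put $a_j=\|w\|_{H^1(\tau>jL-3)}$. A change of variables and the Poincar\'e inequality on $\Sp$ give
$$a_0\lesssim\|\nabla u\|_{L^2(\Ball(0,21))},\qquad\|(G_1-G_0)\nabla u\|_2\le\|\nabla_\Sp w\|_{L^2(\tau>JL)}\le a_J.$$
Test the equation for $u$ against $e^{\sigma\tau}v$, where $v\in\mathcal H$ has compact support in $\tau>-3$. The radial function $\bar u$ does not contribute, because $G_i\theta=\theta$. We obtain
$$\En_{g^i}(w,v)=\lambda\int e^{-2\tau}wv.$$
By density this holds for all $v\in\mathcal H$ vanishing on $\tau<-3$. Set $\bar\lambda=e^{-6-(q+1)L}$, so that $\lambda e^{-2\tau}\le e^{-(q+1)L}$ on $\tau>-3$.

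The function $z=\chi(\cdot+2)w$ solves $\En_{g^i}(z,\cdot)=F+\lambda e^{-2\tau}z$. Here $F$ is supported in $-3\le\tau\le-2$ and $\|F\|\le Ca_0$. Since $g^i=g$ on $\tau<L$, \eqref{eq:pert} and Lemma \ref{lem:all} give
$$a_1\le\|w[g,F]\|_{H^1(\tau>L-3)}+\|z-w[g,F]\|_{\mathcal H}\le Ce^{-(q+1)L}a_0.$$
This constant $C$ does not depend on $L$, so we may assume $C\le e^L$. The argument uses only the equation on $\tau>-3$ and the identity $g^i=g$ on $(-3,L)$. It therefore applies after translation by $jL$ for each $j<J$. Hence $a_{j+1}\le e^{-qL}a_j$ and $a_J\le\rho^qa_0$, which proves (iii). \qed

\section{Heat kernel estimates in small time}

\subsection{Proof of Proposition \ref{prop:KL}}

We may assume that $B$ is smooth. Indeed, mollification preserves the bounds on $B$ and the identity $B=I$ near $\partial\O$. The corresponding kernels converge pointwise, by strong resolvent convergence and \eqref{eq:nash}.

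\medskip\noindent\textit{Step 1: Local logarithmic Sobolev inequalities.} We use the following result \cite[Chapter 3]{W14}. On a compact Riemannian manifold with convex boundary, if $\mathrm{Ric}-\mathrm{Hess}\,V\ge-k$, then the Neumann semigroup of $\Delta+\nabla V\cdot\nabla$ satisfies $|\nabla P_t\varphi|\le e^{kt}P_t|\nabla\varphi|$.

This applies to $\Lg_B$, with metric $B^{-1}$, potential $V=\frac12\log\det B$ and $k\lesssim h^{-2}$. Thus $P_t=P_{B,t}$ satisfies $|\nabla P_t\varphi|\lesssim P_t|\nabla\varphi|$ for $t\le h^2$. For smooth positive $\varphi$,
$$P_t(\varphi\log\varphi)-P_t\varphi\log P_t\varphi=\int_0^tP_u\Big(\frac{B\nabla P_{t-u}\varphi\cdot\nabla P_{t-u}\varphi}{P_{t-u}\varphi}\Big)du.$$
The gradient bound and the Cauchy--Schwarz inequality give, as in \cite[Section 5.5]{BGL14},
\begin{equation}\label{eq:LSI}
t\,\frac{|\nabla P_t\varphi|^2}{P_t\varphi}\lesssim P_t(\varphi\log\varphi)-P_t\varphi\log P_t\varphi\lesssim t\,P_t\Big(\frac{|\nabla\varphi|^2}{\varphi}\Big).
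\end{equation}

Fix $x$, and write $p_t=p_{A,t}(x,\cdot)$, $q_t=p_{B,t}(x,\cdot)$ and $K(t)=K_t(x;A,B)$. Apply the first inequality in \eqref{eq:LSI} at time $t/2$ to $\varphi=q_{t/2}$. With \eqref{eq:gauss}, this gives a gradient estimate of Hamilton's type \cite{Ha93}:
\begin{equation}\label{eq:grad}
t\,|\nabla\log q_t(y)|^2\lesssim\log\frac{\|q_{t/2}\|_\infty}{q_t(y)}\lesssim1+\frac{|x-y|^2}t.
\end{equation}
The ratio $\varphi_t=p_t/q_t$ belongs to $H^1(\O)$ and is bounded away from $0$ and $\infty$. By density, the second inequality in \eqref{eq:LSI} applies to it. At the point $x$ it reads
\begin{equation}\label{eq:KI}
K(t)\lesssim t\,\mathcal I(t),\qquad\mathcal I(t)=\int p_t|\nabla\log\varphi_t|^2.
\end{equation}

\noindent\textit{Step 2: A differential inequality.} We differentiate the relative entropy, as in \cite{BRS16}. For $t>0$, the functions $p_t$ and $q_t$ are continuously differentiable in $t$ with values in $H^1(\O)$. They are bounded away from $0$ and $\infty$, locally uniformly in $t$. Their weak equations give
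\begin{align*}
K'(t)&=-\int A\nabla p_t\cdot\nabla\log\varphi_t+\int B\nabla q_t\cdot\nabla\varphi_t\\
&=-\int p_t\,A\nabla\log\varphi_t\cdot\nabla\log\varphi_t-\int p_t\,(A-B)\nabla\log q_t\cdot\nabla\log\varphi_t\\
&\le-c\,\mathcal I(t)+C\int p_t|A-B|^2|\nabla\log q_t|^2.
\end{align*}
By \eqref{eq:gauss}, \eqref{eq:grad} and \eqref{eq:KI}, there is $\gamma>0$ such that
$$(t^\gamma K(t))'\lesssim t^{\gamma-1}\int\Theta_t(x-y)|A(y)-B(y)|^2dy.$$
By \eqref{eq:gauss}, $K(t)$ stays bounded as $t\to0$. Integrating from $0$ proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:stab}}

Put $\delta=B-B'$ and
$$\delta^*(x)=\sup_ye^{-|x-y|/h}\big(|\delta(y)|+h|\nabla\delta(y)|\big).$$

\noindent\textit{Step 1: A pointwise bound.} We claim that, for $x\in\O_0$ and $t\le h^2$,
\begin{equation}\label{eq:point}
|\delta(x)|\lesssim H_t(x;B,B')+\frac{\sqrt t}h\,\delta^*(x).
\end{equation}
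Let $\zeta\in C_c^\infty(\O)$ equal $1$ near $\overline{\O_0}$. Set $\psi(y)=\zeta(y)(y-x)_i(y-x)_j$, $f=\Lg_B\psi$ and $f'=\Lg_{B'}\psi$. Since $|\nabla\psi(y)|\lesssim|y-x|$ and $\nabla^2\psi$ is Lipschitz,
$$|f'(y)-f'(x)|\lesssim\frac{|y-x|}h,\qquad|(f-f')(y)-2\delta_{ij}(x)|\lesssim\frac{|y-x|}h\,e^{|y-x|/h}\delta^*(x).$$
Dynkin's formula gives
\begin{align*}
(P_{B,t}-P_{B',t})\psi(x)=2t\,\delta_{ij}(x)&+\int_0^tP_{B,u}\big(f-f'-2\delta_{ij}(x)\big)(x)\,du\\
&+\int_0^t(P_{B,u}-P_{B',u})\big(f'-f'(x)\big)(x)\,du.
\end{align*}
For densities $p,q$ at Hellinger distance $H$, we have $|\int\varphi(p-q)|\le H\,(2\int\varphi^2(p+q))^{1/2}$. By \eqref{eq:gauss}, the left-hand side is therefore $O(tH_t(x;B,B'))$. The first integral is $O(t^{3/2}\delta^*(x)/h)$, again by \eqref{eq:gauss}. So is the second, because Proposition \ref{prop:KL} gives $H_u(x;B,B')\lesssim\delta^*(x)$. This proves \eqref{eq:point}.

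\medskip\noindent\textit{Step 2: Integration.} Let $w=W-W'$. Then $|\delta|\simeq|w|$ and $h|\nabla\delta|\lesssim|w|+h|\nabla w|$. On each dyadic cube $Q$ of side $h$, the function $w$ is a polynomial of bounded degree, so
\begin{equation}\label{eq:inverse}
\sup_Q\,(|w|+h|\nabla w|)^2\lesssim h^{-d}\int_Q|w|^2.
\end{equation}
The upper bound on $\mu$ gives $\int_{\O_0}e^{-2\operatorname{dist}(x,Q)/h}\mu(dx)\lesssim h^d$. Summing over $Q$ yields $\int_{\O_0}(\delta^*)^2d\mu\lesssim\|w\|_2^2$.

For the dyadic cubes $Q'$ of side $\kappa h$, \eqref{eq:inverse} implies
$$\sum_{Q'}|Q'|\min_{Q'}|w|^2\ge(\tfrac12-C\kappa^2)\|w\|_2^2\ge\tfrac14\|w\|_2^2$$
if $\kappa$ is small. The lower bound on $\mu$ then gives $\int_{\O_0}|\delta|^2d\mu\gtrsim\|w\|_2^2$. Square \eqref{eq:point} and integrate to obtain
$$\|w\|_2^2\lesssim\int H_t^2(x;B,B')\,\mu(dx)+\frac t{h^2}\|w\|_2^2.$$
For small $c_1$, the last term is absorbed by the left-hand side. \qed

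\section{Proofs of posterior contraction results}

\subsection{Proof of Theorem \ref{thm:general}: a general contraction theorem}

Discard the cells of prior mass zero and set
$$Z_{k,n}=\int_{\F_k}\prod_{i=1}^n\frac{p_{A,D}}{p_{A_0,D}}(X_{(i-1)D},X_{iD})\,\Pi(dA),\qquad Z=\sum_kZ_{k,N}.$$
Then $Z_{k,n+1}/Z_{k,n}=q_{k,n}(X_{(n+1)D})/p_{A_0,D}(X_{nD},X_{(n+1)D})$. Here $q_{k,n}$ is a mixture of the densities $p_{A,D}(X_{nD},\cdot)$, $A\in\F_k$, with weights determined by $X_0,\dots,X_{nD}$.

Let $H_{k,n}$ be the Hellinger distance between $q_{k,n}$ and $p_{A_0,D}(X_{nD},\cdot)$, and let $S_k=\sum_{n<N}H_{k,n}^2$. The conditional mean of $(Z_{k,n+1}/Z_{k,n})^{1/2}$ given the past is $1-H_{k,n}^2/2\le e^{-H_{k,n}^2/2}$. Hence
\begin{equation}\label{eq:super}
\E_{A_0}\big[Z_{k,N}^{1/2}e^{S_k/2}\big]\le\Pi(\F_k)^{1/2}.
\end{equation}
By (i), convexity of the squared Hellinger distance and the triangle inequality,
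$$Nd_N^2(A_0,A)\le2S_k+2N\eps^2\qquad\text{for }A\in\F_k.$$

The posterior weights $\pi_k=Z_{k,N}/Z$ satisfy $\pi_k\le\pi_k^{1/2}$. By Jensen's inequality,
$$\exp\Big(\frac12\sum_k\pi_kS_k\Big)\le Z^{-1/2}\sum_kZ_{k,N}^{1/2}e^{S_k/2}.$$
Condition (iii), stationarity and Jensen's inequality give $-\E_{A_0}\log Z\le2N\eps^2$. Take logarithms and expectations in the last display, and use \eqref{eq:super} and (ii). This yields $\E_{A_0}\sum_k\pi_kS_k\le4N\eps^2$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:post}: contraction rates for spline priors}

We need the following occupation bound, proved in the Appendix.

\begin{lem}\label{lem:occ}
Let $ND\ge10$, and let $Q\subset\O$ be a cube of side $\ell\ge\sqrt D$. Uniformly over $A\in\F_0$,
$$\PP_A\big(c|Q|\le\mu_N(Q)\le C|Q|\big)\ge1-3\exp(-cND\ell^{d-2}).$$
\end{lem}

Every tensor in the support of $\Pi$ is $h_N$-regular, and $D/h_N^2\to0$. We verify the conditions of Theorem \ref{thm:general}, with $\eps$ a large multiple of $\eps_N$. We regard the level $j$ and the spline coefficients as the parameter, so that cells at different levels are disjoint.

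At level $j$, divide $[-R,R]^{n_j}$ into $N^{n_j}$ equal cubes. Within one cell the tensors differ by $O(1/N)$ uniformly, so (i) follows from Proposition \ref{prop:KL}. For (ii), the Cauchy--Schwarz inequality at each level gives
$$\sum_k\Pi(\F_k)^{1/2}\le N^{n_{J_0}}\sum_jN^{-n_j/2}\le e^{N\eps^2}.$$
For (iii), choose $j_*\le J_N$ with $2^{-j_*}\simeq\max\{h_N,(\log N/N)^{1/(2s+d)}\}$. Then $n_{j_*}\log N\lesssim N\eps_N^2$. By \eqref{eq:approx}, there is $W_*\in V_{j_*}$ such that $B_*=e^{W_*}$ satisfies $\|A_0-B_*\|_2\lesssim\eps_N$. The cell containing $W_*$ has prior mass at least $N^{-2n_{j_*}}(c/N)^{n_{j_*}}$. On this cell, $\int K_D(x;A_0,A)\,dx\lesssim\eps_N^2$ by Proposition \ref{prop:KL}. Thus (iii) holds.

Stationarity and Proposition \ref{prop:KL} also give $\E_{A_0}d_N^2(A_0,B_*)\lesssim\eps_N^2$. By Theorem \ref{thm:general} and the triangle inequality,
$$\E_{A_0}\int d_N^2(A,B_*)\,\Pi(dA\mid X^N)\lesssim\eps_N^2.$$

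Let $\mathcal B_N$ be the event that the bounds of Lemma \ref{lem:occ} hold for all dyadic cubes of side $\kappa h_N$ meeting $\O_0$. For large $N$ these cubes lie in $\O$, and their number is polynomial in $N$. Since $NDh_N^{d-2}\gtrsim(\log N)^2$, we have $\PP_{A_0}(\mathcal B_N^c)\lesssim1/N$. On $\mathcal B_N$, Proposition \ref{prop:stab} gives $\|A-B_*\|_2\lesssim d_N(A,B_*)$ for all $A$ in the support of $\Pi$. On $\mathcal B_N^c$ the loss is bounded. This proves the theorem; the assertion on the posterior mean follows from Jensen's inequality. \qed

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:lower}: lower bound at high frequency}

Fix a nonzero $\psi\in C_c^\infty(\Ball(0,1))$. For small $h$, choose $n\simeq h^{-d}$ disjoint balls $\Ball(x_k,2h)\subset\K$ and set
$$A_\omega(x)=\exp\Big(\epsilon h^s\sum_k\omega_k\psi\Big(\frac{x-x_k}h\Big)\Big)I,\qquad\omega\in\{0,1\}^n.$$
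For a small constant $\epsilon$, these tensors are $h$-regular and belong to $\F_0$. Assouad's lemma \cite{T09} gives $\mathcal R_N\gtrsim h^s$, provided that changing one $\omega_k$ changes the law of $X^N$ by at most $1/2$ in total variation.

First take $h=N^{-1/(2s+d)}$, so that $D\le h^2$. By Proposition \ref{prop:KL}, the Kullback--Leibler divergence between neighbouring laws is at most $CN\epsilon^2h^{2s+d}=C\epsilon^2$. Pinsker's inequality gives the required bound.

Next take $h=\epsilon(ND)^{-1/(d-2)}$, and let $\tau$ be the hitting time of the closure of $\Ball(x_k,h)$. The two neighbouring processes killed at $\tau$ have the same Dirichlet form, and hence the same law \cite[Section 4.4]{FOT}. The total variation distance is thus at most $\PP(\tau\le ND)$. By the strong Markov property, \eqref{eq:gauss} and stationarity,
$$h^2\,\PP(\tau\le ND)\lesssim\E\int_0^{ND+h^2}\mathbf 1_{\Ball(x_k,2h)}(X_t)\,dt\lesssim NDh^d.$$
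So $\PP(\tau\le ND)\lesssim\epsilon^{d-2}$, which is at most $1/2$ for small $\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:low}: upper bounds at low frequency}

The function $p_{A,D}$ is the density of $(X_0,X_D)$, and is uniformly H\"older continuous by \eqref{eq:nash}. Let $\widehat p$ be the histogram of consecutive pairs, with cells formed by intersecting a grid of side $\ell$ with $\O\times\O$. Its squared $L^2$-bias is $O(\ell^{2\alpha_0})$. Its integrated variance is $O(\ell^{-2d}/N)$, since the Poincar\'e inequality gives a uniform spectral gap. A suitable $\ell$ thus gives a polynomial rate.

Choose $\widehat A\in\F_0$ measurably so that $\|p_{\widehat A,D}-\widehat p\|_2$ is within $1/N$ of its infimum. Writing $\|\cdot\|$ for the operator norm on $L^2$, we obtain
\begin{equation}\label{eq:opest}
\E_A\|P_{\widehat A,D}-P_{A,D}\|\lesssim N^{-\theta_0}
\end{equation}
for some $\theta_0>0$. It remains to bound $A-B$, for $A,B\in\F_0$, in terms of $\epsilon=\|P_{A,D}-P_{B,D}\|\le1$. For positive operators and $0<r\le1$, one has $\|S^r-T^r\|\le\|S-T\|^r$ (see \cite[Theorem X.1.1]{B97}, which extends to compact operators by approximation). Therefore
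\begin{equation}\label{eq:back}
\|P_{A,t}-P_{B,t}\|\le\epsilon^{t/D},\qquad0<t\le D.
\end{equation}

\noindent\textit{Proof of (i).} Take $m>s$, a small dyadic $h$, and $t=c_1h^2$. Approximate $A$ and $B$ at scale $h$ by \eqref{eq:approx}. Apply Proposition \ref{prop:stab}, with Lebesgue measure, to the approximants, and Proposition \ref{prop:KL} to the approximation errors. This gives
$$\|A-B\|_2^2\lesssim h^{2s}+\int H_t^2(x;A,B)\,dx\le h^{2s}+\|p_{A,t}-p_{B,t}\|_2.$$
The operators at time $t/2$ have Hilbert--Schmidt norm $O(t^{-d/4})$. By the semigroup property and \eqref{eq:back}, the last term is $O(t^{-d/4}\epsilon^{t/(2D)})$. Now \eqref{eq:opest} and Jensen's inequality give $\mathcal R_N^2\lesssim h^{2s}+h^{-d/2}N^{-ch^2}$. Take $h^2$ comparable to a large multiple of $\log\log N/\log N$.

\medskip\noindent\textit{Proof of (ii).} Since $s>d/2$, the class $\F_0$ is bounded in $C^\alpha$ for some $0<\alpha<\min(\alpha_0,1)$. Put $\beta=\alpha/2$ and $\delta=A-B$. By \eqref{eq:opest}, it suffices to show that $|\delta(x_0)|\lesssim\epsilon^\theta$ for $x_0\in\K$. Below, $\theta>0$ may decrease from line to line. All constants and radii are uniform in $A$, $B$ and $x_0$. We use the Schauder estimates of \cite[Chapters 6 and 8]{GT}.

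\medskip\noindent\textit{Step 1: Harmonic coordinates.} Solve $\Lg_AU_i=0$ in $\Ball(x_0,r)$ with boundary values $x_i$, and subtract a constant so that $U(x_0)=0$. After rescaling, the $C^{1,\alpha}$ estimate gives $\|\nabla U-I\|_\infty\lesssim r^\alpha$. For a small fixed $r$, the map $U$ is therefore a $C^{1,\alpha}$ chart. For $F\in C^2$,
$$\Lg_A(F\circ U)=\sum_{k,l}(A\nabla U_k\cdot\nabla U_l)\,(\partial_{kl}F)\circ U.$$
In this chart $\Lg_A$ is thus a non-divergence operator with $C^\alpha$ coefficients. If $u$ is a continuous weak solution of $\Lg_Au=f$ with $f\in C^\beta$, then the interior $C^{2,\beta}$ norm of $u\circ U^{-1}$ is $O(\|u\|_\infty+\|f\|_{C^\beta})$. To see this, solve the non-divergence Dirichlet problem on a ball with the same boundary values, and identify the two solutions by the maximum principle.

\medskip\noindent\textit{Step 2: Test functions.} Let $F$ be smooth, compactly supported in the range of $U$, and equal to $y_i$ or $y_iy_j$ near $0$. Put $v=F\circ U$, extended by zero, and $u=P_{A,t}v$. Then $\Lg_Av$ is bounded in $C^\alpha(\O)$.

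By \eqref{eq:gauss} and \eqref{eq:nash}, the operators $P_{A,t}$ are uniformly bounded on $C^\alpha$, and $\|P_{A,t}f-f\|_\infty\lesssim t^{\alpha/2}\|f\|_{C^\alpha}$. Interpolation gives
$$\|u-v\|_\infty+\|\Lg_A(u-v)\|_{C^\beta}\lesssim t^{\alpha/4}.$$
By Step 1, $u\circ U^{-1}$ is close to $F$ in $C^{2,\beta}$ near $0$ when $t$ is small.

Fix such a $t\le D/2$, and call the resulting functions $u_i$ and $u_{ij}$. On a ball $V$ centred at $x_0$, the map $z=(u_1,\dots,u_d)$ is a $C^{1,\beta}$ chart and $u_{ij}=\Psi_{ij}(z)$, with $\Psi_{ij}$ bounded in $C^{2,\beta}$. By choosing first $r$ and then $t$ small, we make $\nabla z$ as close to $I$, and $\nabla^2\Psi_{ij}$ as close to the Hessian of $y_iy_j$, as we wish.

\medskip\noindent\textit{Step 3: Comparison.} For each of the functions $v$, let $\widetilde u=P_{B,t}v$. By \eqref{eq:back}, $\|u-\widetilde u\|_2\lesssim\epsilon^\theta$. The spectral theorem gives $\|\Lg_AP_{A,t}-(P_{A,t+\eta}-P_{A,t})/\eta\|\lesssim\eta$, and likewise for $B$. Taking $\eta=\frac D2\epsilon^{t/(2D)}$ and using \eqref{eq:back}, we get $\|\Lg_Au-\Lg_B\widetilde u\|_2\lesssim\epsilon^\theta$.

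By \eqref{eq:gauss} and the spectral theorem, $\Lg_Au$ and $\Lg_B\widetilde u$ are uniformly bounded. Hence $u$ and $\widetilde u$ are bounded in $C^{1,\beta}(V)$, and interpolation gives $\|\nabla(u-\widetilde u)\|_{L^\infty(V)}\lesssim\epsilon^\theta$. The identity
$$\nabla\cdot(\delta\nabla u)=\Lg_Au-\Lg_B\widetilde u+\nabla\cdot\big(B\nabla(\widetilde u-u)\big)$$
now shows that $\nabla\cdot(\delta\nabla u)$ is $O(\epsilon^\theta)$ in $H^{-1}(V)$. By the chain rule,
$$E_{ij}:=\sum_{k,l}\partial_{kl}\Psi_{ij}(z)\,\delta\nabla u_k\cdot\nabla u_l=\nabla\cdot(\delta\nabla u_{ij})-\sum_k\partial_k\Psi_{ij}(z)\,\nabla\cdot(\delta\nabla u_k).$$
The multipliers $\partial_k\Psi_{ij}(z)$ are Lipschitz, so $E_{ij}$ is $O(\epsilon^\theta)$ in $H^{-1}(V)$. It is also bounded in $C^\beta(V)$. Testing against a mollifier at $x_0$, of width a small power of $\epsilon$, gives $|E(x_0)|\lesssim\epsilon^\theta$. Finally, the last assertion of Step 2 lets us arrange that $|E(x_0)-2\delta(x_0)|\le|\delta(x_0)|$. Thus $|\delta(x_0)|\lesssim\epsilon^\theta$. \qed

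\subsection{Proof of Lemma \ref{lem:occ}}

Let $n=\lceil1/D\rceil$ and $Z=\sum_{i=n}^{2n-1}\mathbf 1_Q(X_{iD})$. By \eqref{eq:gauss} and the semigroup property, $p_{A,t}\simeq1$ for $t\ge1$. Hence $\E_xZ\simeq n|Q|$ for every starting point $x$. Since $d\ge3$ and $\ell^2\ge D$,
$$\sup_x\sum_{i=0}^n\PP_x(X_{iD}\in Q)\le1+\sum_{i=1}^n\min\big(1,C\ell^d(iD)^{-d/2}\big)\le C'\ell^2/D=:g.$$
Ordering the indices and applying the Markov property gives Kac's moment bound $\E_xZ^k\le k!\,g^{k-1}\E_xZ$. Consequently,
$$\E_xe^{Z/(2g)}\le1+\frac{\E_xZ}g\le e^{Cn|Q|/g},\qquad\E_xe^{-Z/(2g)}\le1-\frac{\E_xZ}{4g}\le e^{-cn|Q|/g}.$$
Extend the stationary chain to negative times and split the indices into blocks of length $n$. By the Markov property, these bounds can be iterated over the even blocks, and separately over the odd blocks. For the upper tail, apply Chernoff's inequality to the even and to the odd blocks that meet $\{0,\dots,N-1\}$. For the lower tail, apply it to the even blocks contained in that set. Each of the three probabilities is at most $e^{-cN|Q|/g}$, and $N|Q|/g\simeq ND\ell^{d-2}$. \qed

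\end{document}
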